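\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\widetilde{\mathcal{S}}^s}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\Ssp}{\widehat{\mathcal{S}}^{\mathrm{sp}}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bLP}{\mathbf{LP}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\TTheta}{\mathbf{\Theta}}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
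\newcommand{\wM}{\widetilde{M}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Block Structure Spaces and Calculus of Functors]{The Block Structure Spaces of Real, Complex and Quaternionic Projective Spaces and Calculus of Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57R67; Secondary: 55P65, 57N99}
\keywords{block structure space, join construction, orthogonal calculus, unitary calculus, splitting problem, surgery}

\begin{abstract}
Let $\Gamma$ be a closed subgroup of the unit scalars in $\K=\R$, $\C$ or $\HH$. The join construction makes the block structure space of $S(V)/\Gamma$ into a functor of the $\K$-vector space $V$. We prove that this functor is polynomial of degree $\leq 1$ in the range $\dim S(V)/\Gamma\geq 4$. This was known for real projective spaces of dimension $\geq 5$ by a theorem of Macko, who left the complex case open.

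We also determine exactly where the functor agrees with its first Taylor approximation. For complex and quaternionic projective spaces it does so if and only if $V\neq 0$. For real projective spaces it does so if and only if $\dim V\notin\{0,1,2,4\}$. All cases rest on one blow-up formula for the obstruction to desuspending a structure.
\end{abstract}

\maketitle

\section*{Introduction}

For a closed topological manifold $X$, Quinn's block structure space $\St(X)$ \cite{Qu} collects the structure sets of all the products $X\times D^k$. Its $k$-th homotopy group consists of the simple homotopy equivalences onto $X\times D^k$ which are homeomorphisms on the boundary, taken up to $s$-cobordism. If $X$ is the orbit space of a free linear action on a sphere, Wall's join construction \cite[chapter 14]{Wa} maps $\St(X)$ to the block structure spaces of larger orbit spaces. The surgery fibration describes the individual spaces, but not these maps.

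Macko \cite{Ma} studied the maps by means of the orthogonal calculus of Weiss \cite{We}. He made $V\mapsto\St(\R P(V))$ into a continuous functor and proved that it is polynomial of degree $\leq 1$ for $\dim V\geq 6$. Macko and Weiss \cite{MW} then identified the value at $0$ of its first Taylor approximation. The proof in \cite{Ma} uses the explicit form of the codimension $1$ splitting obstruction. The case of complex projective spaces, which leads to codimension $2$, is left open there, and we know of no later solution.

We treat all three fields and all groups of scalars together. Let $\K$ be one of $\R\subset\C\subset\HH$ and let $\Gamma$ be a closed subgroup of the unit sphere $S(\K)$. A \emph{free representation} is an orthogonal representation $V$ of $\Gamma$ such that $\Gamma$ acts freely on $S(V)$. Every left $\K$-vector space with inner product is an example. Put $P(V)=S(V)/\Gamma$. These manifolds include the real, complex and quaternionic projective spaces and all lens spaces. The join gives a functor $F$ on free representations with $F(V)\simeq\St(P(V))$.

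\medskip\noindent\textbf{Theorem \ref{thm1}.} {\it If $\dim P(V)\geq 4$, then the canonical map
\[
F(V)\longrightarrow\holim_{0\neq U\subseteq\K^2}F(V\oplus U)
\]
is a homotopy equivalence. Here $U$ runs over the $\K$-linear subspaces.}\medskip

So in this range $F$ is polynomial of degree $\leq 1$ in orthogonal, unitary \cite{Ta} or quaternionic \cite{CT} calculus. In particular it agrees there with its first Taylor approximation $T_1F$. The second theorem settles all remaining dimensions.

\medskip\noindent\textbf{Theorem \ref{thm2}.} {\it The map $F(V)\to T_1F(V)$ is a homotopy equivalence if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is infinite and $V\neq 0$;
\item[(b)] $\Gamma$ is finite and non-trivial, and $\dim_\R V\notin\{0,1,2,4\}$;
\item[(c)] $\Gamma$ is trivial and $\dim_\R V\geq 3$.
\end{enumerate}}\medskip

For $\C P(V)$ and $\HH P(V)$ the only exception is therefore $V=0$. For $\R P(V)$ the bound $6$ of \cite{Ma} drops to $5$. The conclusion fails for $\R P^3$, so the bound in Theorem \ref{thm1} is optimal, and it holds again for $\R P^2$.

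We also obtain complex and quaternionic counterparts of the calculations in \cite{Ma} and \cite{MW}. Write $\bL_j(1)$ for the surgery space of the trivial group, so that $\pi_k\bL_j(1)=L_{j+k}(1)$.

\medskip\noindent\textbf{Theorem \ref{thm3}.} {\it Let $\K=\C$ or $\HH$, let $d=\dim_\R\K$ and let $\Gamma=S(\K)$. The first derivative spectrum satisfies $\pi_k\TTheta F^{(1)}\cong L_{k+1-d}(1)$ for all $k\in\Z$, and $T_1F(0)\simeq\bL_{1-d}(1)$.}\medskip

The proofs do not compute any splitting obstruction explicitly, and they do not use the theorem of \cite{Ma}. The blow-up of $\HH^2$ at the origin differs from $\HH^2$ by a copy of $\HH P^2$. We deduce from this that an iterate of the structure map of the first derivative is, on obstruction groups, the twisted product with $\HH P^2$. That product is a periodicity isomorphism.

Several ingredients come from earlier work. The extension of the join to blocks is due to Madsen and Rothenberg \cite{MR}, and its functorial form to Macko. The criterion of Lemma \ref{criterion} is, for $\K=\R$, a result of Weiss recorded in \cite[section 3]{Ma}. Our obstruction groups are of the kind introduced by Wall \cite[chapter 11]{Wa} and by Browder and Quinn \cite{BQ}. Twisted products with projective planes are the basis of the equivariant periodicity theorems of Weinberger and Yan \cite{WY}. In the real case, the argument of \cite{MW} shows that an algebraic version of $F$ agrees with its first Taylor approximation for $\dim V\geq 3$, which foreshadows Proposition \ref{iff}. For lens spaces of odd order the join induces isomorphisms on homotopy groups \cite{MR}, so the functor even has degree $0$. This is not so for order $2^K$, where the ranks alternate with the dimension \cite{BMNR}.

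Section \ref{sec:join} constructs $F$, and section \ref{sec:calc} reformulates the degree $1$ condition. Section \ref{sec:obs} sets up the obstruction theory. Section \ref{sec:poly} contains the blow-up formula and the proof of Theorem \ref{thm1}. Section \ref{sec:low} proves the other two theorems.

\begin{notation}
Dimensions are real dimensions, and $d=\dim\K$. We write $S(V)$ and $D(V)$ for the unit sphere and the unit disc. Inner products on $\K$-vector spaces take values in $\K$ and are linear in the first variable. We regard $\HH$-vector spaces as $\K$-vector spaces by restriction. The category of free representations and equivariant linear isometric embeddings is $\sJ$. The letter $\iota$ denotes standard inclusions and the maps which they induce. Manifolds are topological, and we use the Poincar\'e conjecture and transversality in all dimensions \cite{KS,FQ,MT}. An \emph{equivalence} of spaces is a weak homotopy equivalence.
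\end{notation}

\section{The Join Construction}\label{sec:join}

We give the construction of \cite[section 2]{Ma} in a different point-set form. As there, a structure on the sphere is extended over $V$ by a cone, and the join is the product with an orthogonal complement. In our form, families of morphisms act directly on simplices.

\begin{con}
Let $X$ be a closed manifold. A $k$-simplex of $\St(X)$ is a compact subset $M\subset X\times\Delta^k\times\R^\infty$ with two properties. First, $M$ is a manifold $(k+2)$-ad of dimension $\dim X+k$, whose faces are the preimages of the faces of $\Delta^k$. Second, the projection $M\to X\times\Delta^k$ is a simple homotopy equivalence over each face. Simplicial operators act by pullback. This Kan complex is a model of Quinn's space. A simplicial map from a compact triangulated manifold $K$ to $\St(X)$ gives, by gluing, a simple homotopy equivalence onto $X\times K$.
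\end{con}

\begin{con}
Let $M$ be a $k$-simplex of $\St(P(V))$, and let $\wM$ be its preimage in $S(V)\times\Delta^k\times\R^\infty$. The \emph{cone} of $M$ is the $\Gamma$-space
\[
A=\{(rv,t,ry)\mid (v,t,y)\in\wM,\ r\geq 0\}\ \cup\ (0\times\Delta^k\times 0).
\]
It is the open mapping cylinder of $\wM\to\Delta^k$. For $a\in A$ let $|a|$ be the norm of the $V$-coordinate, and put $A_{\leq 1}=\{|a|\leq 1\}$. We define $F(V)\subseteq\St(P(V))$ to be the simplicial subset of those $M$ whose cone is a manifold $(k+2)$-ad. The base point has cone $V\times\Delta^k\times 0$, and $F(0)$ is a point.

Let $\xi_t\colon V\to W$, $t\in\Delta^k$, be a continuous family of morphisms in $\sJ$, with adjoints $\xi_t^*$. The \emph{join} of $M$ along $\xi$ is the simplex with cone
\[
\xi_*A=\{(w,t,y)\in W\times\Delta^k\times\R^\infty\mid(\xi_t^*w,t,y)\in A\}.
\]
\end{con}

We use two standard facts about torsion.
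\begin{enumerate}
\item[(T1)] Pulling back a bundle with compact manifold fibres along a simple homotopy equivalence gives a simple homotopy equivalence \cite{An}.
\item[(T2)] A map which respects decompositions of its source and target into contractible blocks, indexed by the cells of a finite complex, is a simple homotopy equivalence. This follows from the sum formula.
\end{enumerate}

\begin{lem}\label{welldef}
If $M$ lies in $F(V)$, then its join along $\xi$ lies in $F(W)$.
\end{lem}

\begin{proof}
Trivialize the $\Gamma$-vector bundle $\xi_t(V)^\perp$ over $\Delta^k$, and call its fibre $U$. Then $\xi_*A\cong A\times U$ is a manifold ad. After radial rescaling, its unit sphere is
\begin{equation}\label{pieces}
\wM\times D(U)\ \cup\ A_{\leq 1}\times S(U).
\end{equation}
The orbit space of the first piece is a disc bundle over $M$. That of the second is a bundle over $P(U)$ with fibre $A_{\leq 1}$. So the orbit space is a manifold ad. Its map to $P(W)\times\Delta^k$ is a simple homotopy equivalence on the first piece and on the intersection by (T1), and on the second piece by (T2). The same applies over each face.
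\end{proof}

\begin{lem}
The simplicial set $F(V)$ is a deformation retract of $\St(P(V))$. In particular it is a Kan complex.
\end{lem}

\begin{proof}
Let $M$ be a $k$-simplex whose proper faces lie in $F(V)$. It suffices to deform $M$ into $F(V)$ relative to the boundary. Let $q\colon M\to\Delta^k$ be the projection and let $o$ be the barycentre of $\Delta^k$. Attach an outer collar $\partial M\times[0,1]$ to $M$. Map $M$ to $o$, and map a point $(m,s)$ of the collar to $(1-s)o+sq(m)$. Extend the map to $P(V)$ constantly along the collar, and extend the embedding of the boundary in $\R^\infty$. The resulting simplex $M^+$ is homotopic to $M$ relative to the boundary, since $\Delta^k$ is convex.

Let $A^+$ be its cone, and let $\partial A$ be the part over $\partial\Delta^k$. Scaling $r$ and $s$ simultaneously exhibits $A^+_{\leq 1}$ as the cone with vertex $o$ on $\wM^+\cup(\partial A)_{\leq 1}$. This is a closed manifold homotopy equivalent to $\partial(D(V)\times\Delta^k)$, hence a sphere. So $A^+$ is a manifold at $o$. Near $\partial A$ it is the product $\partial A\times(0,1]$. Thus $M^+$ lies in $F(V)$.
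\end{proof}

The join is strictly associative. Hence $F$ is a simplicially enriched functor from $\sJ$, with the singular complexes of its morphism spaces, to pointed Kan complexes. We regard it as a continuous functor in the usual way. All our statements are invariant under natural equivalences.

\section{Calculus of Functors}\label{sec:calc}

For a continuous functor $E$ from $\sJ$ to pointed spaces put
\[
\tau_\K E(V)=\holim_{0\neq U\subseteq\K^2}E(V\oplus U),\qquad T_1E=\hocolim_i\ \tau_\K^{\,i}E,
\]
as in \cite[sections 5, 6]{We}. The homotopy limit is over the topological poset. The first derivative $E^{(1)}(V)$ is the homotopy fibre of $E(V)\to E(V\oplus\K)$.

\begin{defin}
Let $K$ be a compact oriented manifold. A \emph{problem at $V$ over $K$} is a map $x\colon K\to E(V\oplus\K)$ together with a lift of $x|_{\partial K}$ to $E(V)$. A \emph{solution} is an extension of the lift to $K$, together with a homotopy relative to $\partial K$ from its image to $x$. For $x_0\in E(V)$ and $k\geq 1$ we put
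\[
R_k(V,x_0)=\pi_k(E(V\oplus\K),E(V),x_0).
\]
Its elements are represented by problems over $D^k$.
\end{defin}

\begin{con}\label{sigma}
Let $U$ be a $\K$-vector space, let $b\in D(U)$, and put $c=\sqrt{1-|b|^2}$. Define an isometry $\rho_b\colon\K\oplus U\to U\oplus\K$ by
\begin{equation}\label{rho}
\rho_b(z,u)=\Bigl(zb+u-\frac{\langle u,b\rangle}{1+c}\,b,\ \ zc-\langle u,b\rangle\Bigr).
\end{equation}
Let $\zeta_b\colon V\oplus\K\to V\oplus U\oplus\K$ be the identity on $V$ and the restriction of $\rho_b$ on $\K$, so that $\zeta_b(v,z)=(v,zb,zc)$.

Given a problem $x$ at $V$ over $K$, define a problem $\sigma_Ux$ at $V\oplus U$ over $K\times D(U)$ by
\[
(\sigma_Ux)(t,b)=E(\zeta_b)\,x(t).
\]
The lift on $\partial K\times D(U)$ comes from the lift of $x$. The lift on $K\times S(U)$ comes from the fact that $\zeta_b$ takes values in $V\oplus U$ when $|b|=1$. A solution of $x$ induces a solution of $\sigma_Ux$. We write $\sigma=\sigma_\K$. This is the structure map of the first derivative spectrum.

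We have $\zeta_{b'}\zeta_b=\zeta_{(b,cb')}$, and $(b,b')\mapsto(b,cb')$ is a degree one map of discs relative to their boundaries. So $\sigma_{U'}\sigma_U$ is $\sigma_{U\oplus U'}$ up to reparametrization. In particular
\begin{equation}\label{iterate}
\sigma_\HH\simeq\sigma^{e},\qquad e=4/d.
\end{equation}
\end{con}

\begin{lem}\label{criterion}
The map $E(V)\to\tau_\K E(V)$ is an equivalence if and only if the following two conditions hold.
\begin{enumerate}
\item A point $y\in E(V\oplus\K)$, regarded as a problem, is solvable if and only if $\sigma y$ is solvable.
\item For all $x_0\in E(V)$ and $k\geq 1$, the map $\sigma\colon R_k(V,x_0)\to R_{k+d}(V\oplus\K,\iota x_0)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
A point of $\tau_\K E(V)$ consists of a point $y'\in E(V\oplus\K^2)$ and a section of a fibration over $\K P^1$. The fibre at a line $\ell$ is the homotopy fibre of $E(V\oplus\ell)\to E(V\oplus\K^2)$ over $y'$. Evaluation at $\ell_1=\K\oplus 0$ gives a map $\tau_\K E(V)\to E(V\oplus\K)$. Its homotopy fibre $X_y$ over $y$ is the space of those sections for $y'=\iota y$ which take the tautological value at $\ell_1$.

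Take $U=\K$ in \eqref{rho}. The map $b\mapsto\rho_b^{-1}\ell_1=\K\cdot(\bar b,c)$ is a relative homeomorphism from $(D(\K),S(\K))$ to $(\K P^1,\ell_1)$. Pull sections back along it and apply $E(\mathrm{id}_V\oplus\rho_b)$. This identifies $X_y$ with the space of solutions of $\sigma y$. The homotopy fibre $E_y$ of $E(V)\to E(V\oplus\K)$ is the space of solutions of $y$. Since $V$ is not moved, the map $E_y\to X_y$ is the one from Construction \ref{sigma}.

We must decide when all the maps $E_y\to X_y$ are equivalences. Condition (1) says that $E_y$ and $X_y$ are empty simultaneously. Given a point of $E_y$, we may move $y$ along its path and assume that the point is the constant solution of $y=\iota x_0$. At this base point the map on $\pi_{k-1}$ is the map in (2).
\end{proof}

\section{The Desuspension Obstruction}\label{sec:obs}

We now construct the obstruction to solving a problem for $F$. When $\Gamma=S(\K)$ it is the splitting obstruction along $P(V)\subset P(V\oplus\K)$. In general the complement of $P(V)$ has to be controlled as well.

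\subsection{Marked manifolds}
Fix a cell decomposition of $Q=S(\K)/\Gamma$ dual to a smooth triangulation. Trivialize the bundle $S(\K)\to Q$ over each closed cell $Q_\alpha$.

\begin{defin}
A \emph{marked manifold} is a compact manifold $X$ with a principal $\Gamma$-bundle $\wX\to X$ and an equivariant map $p\colon\wX\to\K$, the \emph{marking}. We require $p$ to be transverse to $0$ and to the cones on the preimages of the cells of $Q$.

Thus $X$ is the union of a tube, which is a $D(\K)$-bundle over the \emph{zero locus} $X_0=p^{-1}(0)/\Gamma$, and an exterior which maps to $Q$. The exterior is the union of the \emph{blocks} $X_\alpha$ lying over the cells $Q_\alpha$.

A map $f\colon M\to X$ is \emph{split} if it is transverse to this decomposition and restricts to simple homotopy equivalences of ads over $X_0$ and over each block. By (T1) and the sum formula, a split map is a simple homotopy equivalence.
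\end{defin}

We always fix a character $w\colon\pi_0\Gamma\to\{\pm1\}$ from which the orientation character of $X$ is induced. For $X=P(V)$ it is the product of the determinants of $V$ and of the adjoint representation. Adding an $\HH$-vector space to $V$ does not change it. We omit $w$ from the notation.

Let $\bL_j$ be Quinn's surgery space of $(B\Gamma,w)$; see \cite{Qu} and \cite[chapters 9, 17A]{Wa}. Its vertices are $j$-dimensional normal maps whose targets carry a principal $\Gamma$-bundle and which are simple homotopy equivalences on the boundary. Its higher simplices are the corresponding ads. We have $\pi_k\bL_j=L^s_{j+k}(\Z[\pi_0\Gamma],w)$. As usual, in low dimensions one first multiplies by copies of $\C P^2$.

Define $\bLP_j$ in the same way, using marked targets and normal maps which are transverse to the decomposition and split on the boundary. This is a special case of \cite{BQ}. Such a normal map is built from its restriction to the zero locus by pulling back the tube and then adding the blocks in order of dimension. Adding an $i$-dimensional block means choosing a null-bordism, in $\bL_{i-1}(1)$, of the union of its faces which are already present. So there is a finite tower
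\begin{equation}\label{tower}
\bLP_j\longrightarrow\cdots\longrightarrow\bL_{j-d},
\end{equation}
with one stage for each cell of $Q$. Each stage is a pullback of the path fibration of some $\bL_{i-1}(1)$. The last term carries the character of the zero locus.

\begin{con}
Let $\bLam_j$ be the homotopy fibre of the forgetful map $\bLP_j\to\bL_j$. Put $\Lambda_j=\pi_0\bLam_j$, so that $\pi_k\bLam_j=\Lambda_{j+k}$.

Let $f$ be a simple homotopy equivalence onto a $j$-dimensional marked manifold, and suppose that it is split on the boundary. Made transverse, it is a vertex of $\bLP_j$. Being a simple homotopy equivalence, it has a preferred null-bordism in $\bL_j$. So it defines a class
\[
\theta(f)\in\Lambda_j.
\]
By definition $\theta$ is additive under disjoint union, and changes sign with the orientation. It is also a \emph{bordism invariant}: $\theta(f)=0$ if the union of $f$ and a split map is the boundary of a simple homotopy equivalence onto a marked manifold.
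\end{con}

Let $\ell$ be the tautological line bundle over $\HH P^1$. Projection to $\HH^2$ identifies $S(\ell)$ with $S(\HH^2)$, and
\[
Y=D(\HH^2)\cup_{S^7}D(\ell)
\]
is a copy of $\HH P^2$. The group $Sp(1)=S(\HH)$ acts on $Y$ by scalar multiplication on both pieces. Pulling back the bundles $\wX\times_\Gamma Y\to X$, together with the markings, gives compatible maps $\bL_j\to\bL_{j+8}$ and $\bLP_j\to\bLP_{j+8}$. They induce a map $\Pi\colon\Lambda_j\to\Lambda_{j+8}$, and $\Pi\theta(f)$ is the obstruction of $\wM\times_\Gamma Y\to\wX\times_\Gamma Y$.

\begin{lem}\label{period}
The map $\Pi$ is an isomorphism.
\end{lem}

\begin{proof}
The $L$-groups of $B\Gamma$ are those of a $2$-skeleton, because they depend only on the fundamental group and $w$ \cite[chapter 9]{Wa}. Over a $2$-skeleton the bundle with fibre $Y$ is trivial, since $BSp(1)$ is $3$-connected. So on $\pi_*\bL_j$ and $\pi_*\bL_{j-d}$ our map is the product with $\HH P^2$. The product with a simply connected $8$-manifold of signature $\pm1$ is an isomorphism on $L$-groups; see \cite[Theorem 9.9]{Wa} and the product formula \cite[Proposition 8.1]{Ra}. Over each block the $\Gamma$-bundle is trivialized, so the same holds for the spaces $\bL_{i-1}(1)$ in \eqref{tower}. Now apply the five lemma.
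\end{proof}

\subsection{Comparison with the functor $F$}
Let $\sN(X)\simeq\mathrm{maps}(X,\GTOP)$ be the space of normal invariants. Put $m=\dim V-1-\dim\Gamma$, which is $\dim P(V)$ if $V\neq0$. Let $\Sh(V)$ be the homotopy fibre of the surgery obstruction map $\sN(P(V))\to\bL_m$. There is a canonical map
\[
\eps_V\colon F(V)\longrightarrow\Sh(V).
\]
We call $V$ \emph{regular} if $\eps_V$ is an equivalence.

If $\dim V\geq 3$, then $\pi_1P(V)=\pi_0\Gamma$ is finite. The topological surgery sequence is exact in dimensions $\geq 4$ for finite fundamental groups \cite{KS}, \cite[section 11.3]{FQ}. Therefore
\begin{equation}\label{surgery}
\eps_V\text{ is bijective on }\pi_k\text{ if }\dim V\geq3\text{ and }m+k\geq 4.
\end{equation}
In particular $V$ is regular if $\dim P(V)\geq 4$.

Put $j=m+d$, and mark $P(V\oplus\K)$ by the last coordinate $z$. The zero locus is $P(V)$. Let $\Ssp(V)$ be the homotopy fibre of $\sN(P(V\oplus\K))\to\bLP_j$. By construction there is a homotopy fibration sequence
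\begin{equation}\label{fibration}
\Ssp(V)\longrightarrow\Sh(V\oplus\K)\longrightarrow\bLam_j.
\end{equation}

\begin{lem}\label{restrict}
Restriction to the zero locus is an equivalence $\Ssp(V)\to\Sh(V)$ if $V\neq 0$. If $V=0$, it is an isomorphism on $\pi_k$ for $k\geq1$.
\end{lem}

\begin{proof}
The blocks of $P(V\oplus\K)$ are the discs $D(V)\times Q_\alpha$. Each is attached along its whole boundary to the tube and the earlier blocks. Attaching a disc $D^i$ changes the space of normal invariants by a pullback of $\sN(D^i)\to\sN(S^{i-1})$. It changes the obstruction space by the corresponding stage of \eqref{tower}.

The surgery obstruction $\pi_n(\GTOP)\to L_n(1)$ is an isomorphism for $n\geq1$ \cite{KS}. So for $i\geq 1$,
\[
\sN(D^i)\longrightarrow\sN(S^{i-1})\longrightarrow\bL_{i-1}(1)
\]
is a homotopy fibration sequence. Hence attaching the disc does not change the homotopy fibre of the obstruction map. The case $i=0$ occurs only for $V=0$. There $\sN(D^0)\to\Omega\bL_{-1}(1)$ is the inclusion of a component, which does not affect the higher homotopy groups.
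\end{proof}

Let $x$ be a problem for $F$ at $V$ over $K$. We may assume that it is simplicial. By gluing we obtain a simple homotopy equivalence $M\to P(V\oplus\K)\times K$, and its cone $A\to(V\oplus\K)\times K$. Over $\partial K$ the cone has the form $A_0\times\K$.

\begin{con}
Let $\eta$ be a $\K$-vector bundle with inner product over a compact oriented manifold $B$. Denote by $x*\eta$ the map
\[
\{(a,u)\in A\times\eta\mid |a|^2+|u|^2=1\}/\Gamma\longrightarrow P(V\oplus\K\oplus\eta)\times K,
\]
where $P$ is formed fibrewise over $B$. It is a simple homotopy equivalence, as in Lemma \ref{welldef}. Every continuous family of non-zero $\K$-linear functionals $p\colon\K\oplus\eta_b\to\K$, $b\in B$, defines a marking of the target. One example is $p=z$.
\end{con}

\begin{lem}\label{split}
The marked map $(x*\eta,p)$ is split over $\partial K\times B$. If $p$ vanishes on the summand $\K$ over a submanifold $B'\subseteq B$, then it is also split over $K\times B'$.
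\end{lem}

\begin{proof}
In both cases the cone is a product $A'\times\K$, and $p$ is a positive multiple of the second coordinate. Indeed $A'=A_0\times\ker p$ in the first case, and $A'=A\times\ker(p|_\eta)$ in the second. Decompose the unit sphere of $A'\times\K$ as in \eqref{pieces}. The first piece gives the tube, on which the map is a bundle map. On the zero locus it is a join, hence a simple homotopy equivalence. The blocks are $A'_{\leq1}\times Q_\alpha$. On these and on their faces the map is a simple homotopy equivalence by (T1) and (T2).
\end{proof}

In particular, taking $\eta=0$ over a point, $x$ itself is split over $\partial K$. So it has an obstruction $\theta(x)\in\Lambda_{j+\dim K}$, which vanishes if $x$ is solvable.

\begin{prop}\label{complete}
Suppose that $V\neq0$ and that $V\oplus\K$ is regular. Then $V$ is regular if and only if the following two conditions hold.
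\begin{enumerate}
\item A point $y\in F(V\oplus\K)$ is solvable if and only if $\theta(y)=0$.
\item For all $x_0\in F(V)$ and $k\geq1$, the map $\theta\colon R_k(V,x_0)\to\Lambda_{j+k}$ is bijective.
\end{enumerate}
In that case $F^{(1)}(V)\simeq\Omega\bLam_j$, and a problem at $V$ over a disc is solvable if and only if its obstruction vanishes.
\end{prop}

\begin{proof}
By Lemma \ref{split} the join of a simplex of $F(V)$ with $\K$ is split. This gives a commutative square
\begin{equation}\label{square}
\begin{CD}
F(V)@>>>F(V\oplus\K)\\
@VVV @VV{\eps_{V\oplus\K}}V\\
\Ssp(V)@>>>\Sh(V\oplus\K).
\end{CD}
\end{equation}
The left map, followed by the equivalence of Lemma \ref{restrict}, is $\eps_V$. The right map is an equivalence. So $V$ is regular if and only if the square induces equivalences on all horizontal homotopy fibres.

By \eqref{fibration}, the lower fibre over a point is the space of paths in $\bLam_j$ from the image of that point to the base point. Moreover, for a problem $x$ over $D^k$ the induced class in $\pi_k\bLam_j$ is $\theta(x)$. The conditions now follow as at the end of the proof of Lemma \ref{criterion}. The last statement follows from \eqref{fibration} as well.
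\end{proof}

\section{The Functor $F$ is Polynomial of Degree $\leq 1$}\label{sec:poly}

\begin{thm}\label{thm1}
If $\dim P(V)\geq4$, then $F(V)\to\tau_\K F(V)$ is a homotopy equivalence.
\end{thm}

\noindent\textbf{Overview of the proof.} By Lemma \ref{criterion} and Proposition \ref{complete}, we have to understand the effect of $\sigma$ on obstructions. We compare the joins of a problem $x$ with $\HH^2$ and with its blow-up $\ell$. The obstruction of such a join is concentrated near the zeros of a section of the bundle (Lemma \ref{local}). So it vanishes for $\HH^2$. The bundle $\ell$ has a section with a single zero, which contributes $\theta(\sigma_\HH x)$. On the other hand, the two joins differ by the twisted product of $x$ with $\HH P^2$.

\begin{lem}\label{local}
Let $B$ be closed, and let $\beta$ be a section of $\eta$ with $|\beta|\leq1$. Suppose that $|\beta|=1$ outside the interior of a compact codimension $0$ submanifold $D\subseteq B$. Put
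\[
p_\beta(z,u)=z\sqrt{1-|\beta|^2}-\langle u,\beta\rangle.
\]
Then $\theta(x*\eta,\,z)=\theta(x*\eta|_D,\,p_\beta)$.
\end{lem}

\begin{proof}
The functionals $p_{s\beta}$, $s\in[0,1]$, are nowhere zero, and $p_0=z$. They mark the join of $x$ with the bundle $\eta\times[0,1]$ over $B\times[0,1]$. By Lemma \ref{split}, this join is split over $\partial K\times B\times[0,1]$ and over $K\times(B\smallsetminus\operatorname{int}D)\times\{1\}$. The rest of its boundary consists of the two marked maps in the statement. Apply bordism invariance.
\end{proof}

\begin{prop}[The blow-up formula]\label{blowup}
For every $V$ and every problem $x$ at $V$ over $K$ we have
\[
\theta(\sigma_\HH x)=\pm\,\Pi\,\theta(x).
\]
The sign depends only on dimensions and orientation conventions.
\end{prop}

\begin{proof}
\emph{Step 1.} Regard $\HH^2$ as a bundle over a point. Lemma \ref{local}, with $\beta$ a unit vector and $D=\emptyset$, gives
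\[
\theta(x*\HH^2,\,z)=0.
\]

\emph{Step 2.} For $b\in\HH$ put $n_b=(\bar b,1)/\sqrt{1+|b|^2}\in\HH^2$. The lines $\HH n_b$ exhaust $\HH P^1$, except for $\HH\oplus0$. Define a section $\beta$ of $\ell$ by
\[
\beta(\HH n_b)=\frac{b\,n_b}{\max(1,|b|)},\qquad\beta(\HH\oplus 0)=(1,0).
\]
It is continuous, and it has length $1$ outside the interior of $D=\{|b|\leq1\}$. The frame $n_b$ identifies $\ell|_D$ with $D(\HH)\times\HH$. In this frame $\beta(b)=b$, so $p_\beta=zc-\langle u,b\rangle$. This is the last coordinate of $\rho_b(z,u)$ in \eqref{rho}.

The cone of $\sigma_\HH x$ over $b$ is the image of $A\times\HH$ under $\mathrm{id}_V\oplus\rho_b$, and it is marked by the last coordinate. So the isometries $\rho_b$ identify $(x*\ell|_D,\,p_\beta)$ with the marked map of $\sigma_\HH x$. Lemma \ref{local} gives
\[
\theta(x*\ell,\,z)=\pm\,\theta(\sigma_\HH x).
\]

\emph{Step 3.} As in \eqref{pieces}, the sources of $x*\HH^2$ and $x*\ell$ decompose as
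\[
\bigl(\wM\times_\Gamma D(\HH^2)\bigr)\cup C\qquad\text{and}\qquad\bigl(\wM\times_\Gamma D(\ell)\bigr)\cup C,
\]
with the \emph{same} second piece $C=A_{\leq1}\times_\Gamma S^7$. The targets decompose in the same way, and the two maps agree on $C$. The radial rescaling multiplies the marking by a positive function, so we may take it to be the $\K$-coordinate of $a\in A$ on all pieces.

Multiply both maps by $[0,1]$, reverse the orientation of the second, and glue them along $C\times\{1\}$. By the sum formula the result is a simple homotopy equivalence onto a marked manifold. Its boundary consists of $x*\HH^2$ and $x*\ell$ at level $0$, of $\wM\times_\Gamma Y$ at level $1$, and of the part over $\partial K$.

We check on each piece that the part over $\partial K$ is split. On the first pieces, and on their intersections with $C$, the map is a bundle map over $x|_{\partial K}$, so it is split by (T1). Over $\partial K$ the piece $C$ is $(A_0\times\K)_{\leq1}\times_\Gamma S^7$. Its zero locus is decomposed into contractible blocks over $\partial K\times S^7/\Gamma$. Its block over $Q_\alpha$ is decomposed into contractible blocks over $\partial K\times Q_\alpha\times S^7$. So it is split by (T2). Bordism invariance gives
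\[
\theta(x*\HH^2,\,z)-\theta(x*\ell,\,z)=\pm\,\Pi\,\theta(x).
\]
The three steps together prove the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
All the representations $V\oplus\K^i$, $i\geq0$, are regular by \eqref{surgery}. So Proposition \ref{complete} applies to each of them. We verify the conditions of Lemma \ref{criterion}.

Suppose that $\sigma y$ is solvable. Then so is $\sigma^ey$, and $\theta(\sigma_\HH y)=0$ by \eqref{iterate}. Proposition \ref{blowup} and Lemma \ref{period} give $\theta(y)=0$. Hence $y$ is solvable. The converse is clear, so (1) holds.

For (2), consider the sequence
\[
R_k(V,x_0)\xrightarrow{\ \sigma\ }R_{k+d}(V\oplus\K,\iota x_0)\xrightarrow{\ \sigma\ }R_{k+2d}(V\oplus\K^2,\iota x_0)\xrightarrow{\ \sigma\ }\cdots.
\]
Under the bijections $\theta$, the composite of any $e$ consecutive maps is $\pm\Pi$. So these composites are bijective, and therefore every map in the sequence is injective. The composite of the first $e$ maps is surjective and its later factors are injective. Hence the first map is surjective too.
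\end{proof}

Since $\Gamma\subset S(\K)\subseteq S(\HH)$, everything so far applies with $\HH$ in place of $\K$. For this choice the argument also has a converse. Call a pointed map an \emph{equivalence in large degrees} if it induces isomorphisms on $\pi_k$ for all large $k$.

\begin{prop}\label{iff}
\textup{(a)} For $V\neq0$, the map $F(V)\to\tau_\HH F(V)$ is an equivalence if and only if $V$ is regular.

\textup{(b)} For every $V$, this map is an equivalence in large degrees if and only if $\eps_V$ is.
\end{prop}

\begin{proof}
Take $\K=\HH$. If $V\neq0$, then $\dim P(V\oplus\HH)\geq4$, so $V\oplus\HH$ and $V\oplus\HH^2$ are regular. By Proposition \ref{complete}, $\theta$ detects solvability of problems at $V\oplus\HH$ over discs, and it is bijective on the sets $R_k(V\oplus\HH,\iota x_0)$. Proposition \ref{blowup} and Lemma \ref{period} now turn the two conditions of Lemma \ref{criterion} into the two conditions of Proposition \ref{complete} for $V$. This proves (a).

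For every $V$, the maps $\eps_{V\oplus\HH}$ and $\eps_{V\oplus\HH^2}$ are equivalences in large degrees, by \eqref{surgery}. Lemma \ref{restrict} holds in large degrees also for $V=0$. So the five lemma, applied to \eqref{square}, shows two things. The map $\theta$ is bijective on $R_k(V\oplus\HH,*)$ for large $k$, and it is bijective on $R_k(V,*)$ for large $k$ if and only if $\eps_V$ is an equivalence in large degrees. By Proposition \ref{blowup}, the latter is equivalent to condition (2) of Lemma \ref{criterion} for $x_0=*$ and large $k$. This proves (b).
\end{proof}

\section{Low Dimensions}\label{sec:low}

In this section $\K$ is arbitrary again, and $T=T_1F$ is formed with $\tau_\K$.

\begin{thm}\label{thm2}
The map $F(V)\to T_1F(V)$ is a homotopy equivalence if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is infinite and $V\neq 0$;
\item[(b)] $\Gamma$ is finite and non-trivial, and $\dim V\notin\{0,1,2,4\}$;
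\item[(c)] $\Gamma$ is trivial and $\dim V\geq 3$.
\end{enumerate}
\end{thm}

We first reduce the theorem to a question about the surgery sequence, and then answer that question.

\begin{lem}\label{reduce}
The maps $T\to\tau_\K T$ and $T\to\tau_\HH T$ are equivalences. The map $F(V)\to T(V)$ is an equivalence if and only if $V$ is non-zero and regular.
\end{lem}

\begin{proof}
The space $\tau_\K^{\,i}E(V)$ involves only the values of $E$ on representations containing $V\oplus\K^i$, and $\dim P(V\oplus\K^5)\geq4$. So Theorem \ref{thm1} shows that $\tau_\K^{\,5}F\to T$ is an equivalence. It also shows that $F(V)\to T(V)$ is an equivalence when $\dim P(V)\geq4$.

Homotopy limits commute with each other. So the map $T\to\tau_\HH T$ is obtained, up to equivalence, by applying $\tau_\K^{\,5}$ to $F\to\tau_\HH F$. It is an equivalence by Theorem \ref{thm1} for $\HH$. The same argument applies to $T\to\tau_\K T$.

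Consider the square
\[
\begin{CD}
F(V)@>>>T(V)\\
@VVV @VV{\simeq}V\\
\tau_\HH F(V)@>>>\tau_\HH T(V).
\end{CD}
\]
If $V\neq0$, the lower map is an equivalence, because $\dim P(V\oplus\HH)\geq4$. The claim then follows from Proposition \ref{iff}(a).

It remains to consider $V=0$. By \eqref{surgery}, Proposition \ref{iff}(b) and the square for $V=\HH$, the map $F(\HH)\to T(\HH)$ is an equivalence in large degrees. Also $F(\HH^2)\simeq T(\HH^2)$. As $\tau_\HH$ is a finite homotopy limit, the lower map for $V=0$ is an equivalence in large degrees. If $F(0)\to T(0)$ were an equivalence, Proposition \ref{iff}(b) would make $\eps_0$ an equivalence in large degrees. But $F(0)$ is a point, and $\Sh(0)=\Omega\bL_{-1-\dim\Gamma}$. The latter has non-zero homotopy groups in infinitely many degrees, detected by the Arf invariant.
\end{proof}

\begin{lem}\label{surfaces}
If $X=P(V)$ is $S^2$ or $\R P^2$, then $V$ is regular.
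\end{lem}

\begin{proof}
By \eqref{surgery} we only have to examine $\pi_0$ and $\pi_1$. The space $F(V)$ is connected, by the classification of surfaces. An $h$-cobordism on $X$ is a product. This follows from the Poincar\'e conjecture and, for $\R P^2$, from the theorem of Livesay \cite{Li,Ru} that a free involution on $S^2\times I$ which preserves the ends is standard. Homotopic homeomorphisms of $X$ are isotopic. Hence $\pi_1F(V)$ is a quotient of the cokernel of
\begin{equation}\label{coker}
\pi_1SO(3)\longrightarrow\pi_1\mathrm{G}(X),
\end{equation}
where $\mathrm{G}(X)$ is the space of self homotopy equivalences.

For $X=S^2$ the map \eqref{coker} is an isomorphism. The space $\Sh(V)\simeq\GTOP$ is simply connected, as in the proof of Lemma \ref{restrict}. So $V$ is regular.

Let $X=\R P^2$. The identity component of $\mathrm{G}(X)$ is the space of odd self-maps of $S^2$ homotopic to the identity through odd maps. By obstruction theory, its fundamental group has order at most
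\[
|H^1(X;\pi_2S^2)|\cdot|H^2(X;\pi_3S^2)|=2\cdot 2.
\]
Here the first coefficient system is twisted and the second is not. The map \eqref{coker} is injective, as one sees in $\pi_1\mathrm{G}(S^2)$. So $\pi_1F(V)$ has at most two elements.

The groups $L_2$, $L_3$, $L_4$ of $\Z/2$ with the non-trivial character are $\Z/2$, $0$, $\Z/2$. They are detected by the Kervaire invariant \cite[Theorem 13A.1]{Wa}. The map $\pi_0\sN(X)=H^2(X;\Z/2)\to L_2$ is bijective, by connected sum with the Kervaire problem $T^2\to S^2$. The map $\pi_2\sN(X)\to L_4$ is onto, by the product of $X$ with the Kervaire problem, since $\chi(X)$ is odd. Therefore $\Sh(V)$ is connected, and
\[
\pi_1\Sh(V)\cong\pi_1\sN(X)\cong H^1(X;\Z/2)\cong\Z/2.
\]
The non-zero element is detected by the Kervaire invariant along $\R P^1\times I$.

It remains to realize this element. Let $h\colon S^3\to S^2$ be the Hopf map. Consider the homotopy equivalence relative to the boundary
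\[
X\times I\longrightarrow(X\times I)\vee S^3\longrightarrow X\times I,
\]
which pinches off a small ball and maps $S^3$ by $h$ followed by $S^2\to X\times\{\frac12\}$. (Compare \cite{He} for such self-equivalences.) The preimage of $\R P^1\times I$ is a copy of $\R P^1\times I$ together with the torus $h^{-1}(S^1)$.

Away from a point of $S^3$, a stable oriented isomorphism $TS^3\cong h^*TS^2\oplus\R$ is unique up to homotopy. So we may use the one given by $dh$ and the Hopf fibres. It gives the torus its translation invariant framing, which has Arf invariant $1$. The choice of a framing of $\R P^1\times I$ does not matter, since the torus maps to $\R P^1$ through the double cover. Hence $\eps_V$ is onto on $\pi_1$, and so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{reduce} and \eqref{surgery}, we must decide which $V\neq0$ with $\dim P(V)\leq3$ are regular.

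\emph{$\Gamma$ is infinite.} Then $\Gamma$ is a circle, the normalizer of a circle in $Sp(1)$, or $Sp(1)$. The dimension of $V$ is even in the first case and divisible by $4$ in the other two. So $P(V)$ is $S^2$ or $\R P^2$, or else it is a point and $\Gamma$ is connected. The surfaces are covered by Lemma \ref{surfaces}. For a point, $F(V)$ is contractible by the Poincar\'e conjecture and the Alexander trick. So is $\Sh(V)$, the homotopy fibre of $\GTOP\to\bL_0(1)$. Thus $V$ is always regular.

\emph{$\Gamma$ is finite and $\dim V\in\{1,2\}$.} Then $P(V)$ is $S^0$, a point or a circle. Its block structure space has trivial homotopy groups in large degrees \cite[chapter 15A]{Wa}, \cite{KS}. For $i\geq1$ the group $\pi_{4i}\sN(P(V))$ has rank $2$, $1$, $1$ in the three cases. The group $\pi_{4i}\bL_m$ is $L_{4i}(1)$, $L_{4i}(\Z[\Z/2],-)$, $L^s_{4i+1}(\Z[\Gamma])$ respectively, of rank $1$, $0$, $0$ \cite[chapter 13A]{Wa}. So $\pi_{4i}\Sh(V)$ is infinite, and $V$ is not regular.

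\emph{$\Gamma$ is finite and $\dim V=3$.} Then $V$ is regular by Lemma \ref{surfaces}.

\emph{$\Gamma$ is finite and $\dim V=4$.} By \eqref{surgery} only $\pi_0$ is in question. If $\Gamma$ is trivial, then $F(V)$ is connected by the Poincar\'e conjecture, and $\Sh(V)\simeq\GTOP$ is connected. So $V$ is regular.

Let $\Gamma$ be non-trivial. The rank of $L^s_4(\Z[\Gamma])$ is the number of irreducible real representations of $\Gamma$ \cite[chapter 13A]{Wa}, which is at least $2$. The group $\pi_1\sN(P(V))$ has rank $1$. Hence $\pi_0\Sh(V)$ is infinite. On the other hand, by Perelman's theorem \cite{MT} every closed $3$-manifold with fundamental group $\Gamma$ is a spherical space form. There are finitely many of these, and each admits only finitely many homotopy classes of homotopy equivalences to $P(V)$. So $\pi_0F(V)$ is finite, and $V$ is not regular.
\end{proof}

For $\K=\R$, $\Gamma=\{\pm1\}$ and $V=\R^4$ we have $\tau_\R F(V)\simeq\tau_\R T(V)\simeq T(V)$. So the map in Theorem \ref{thm1} is not an equivalence for $P(V)=\R P^3$.

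\begin{thm}\label{thm3}
Let $\K=\C$ or $\HH$ and let $\Gamma=S(\K)$. Then $\pi_k\TTheta F^{(1)}\cong L_{k+1-d}(1)$ for all $k\in\Z$, and $T_1F(0)\simeq\bL_{1-d}(1)$.
\end{thm}

\begin{proof}
Here $Q$ is a point and $\Gamma$ is connected. By \eqref{tower}, the homotopy fibre of $\bLP_j\to\bL_{j-d}$ is $\bL_j(1)$, and the forgetful map sends it by an equivalence to $\bL_j$. Hence $\bLP_j\simeq\bL_j\times\bL_{j-d}$, and $\bLam_j\simeq\bL_{j-d}(1)$. For large $n$, Proposition \ref{complete} gives
\[
F^{(1)}(\K^n)\simeq\Omega\bLam_{dn}\simeq\bL_{dn+1-d}(1).
\]
This is the $dn$-th space of $\TTheta F^{(1)}$. By Theorem \ref{thm1} and Lemma \ref{criterion}, the structure maps $\sigma$ are equivalences for large $n$. Therefore
\[
\pi_k\TTheta F^{(1)}\cong L_{k+2dn+1-d}(1)\cong L_{k+1-d}(1),
\]
because $4$ divides $2d$.

By Theorem \ref{thm2}, the space $T(\K)\simeq F(\K)$ is contractible. So $T(0)\simeq T^{(1)}(0)$. Since $T\to\tau_\K T$ is an equivalence, Lemma \ref{criterion} gives, for large $n$,
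\[
T^{(1)}(0)\simeq\Omega^{dn}T^{(1)}(\K^n)\simeq\Omega^{dn}F^{(1)}(\K^n)\simeq\bL_{1-d}(1).\qedhere
\]
\end{proof}

\end{document}
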